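# The Power of Stratified Existential Rules: Polynomial Time without Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stratification conditions for rules with negation and blank nodes guarantee a result that is unique and lean. We determine what this guarantee costs on inputs with bounded colour classes, that is, inputs with a total preorder whose classes have bounded size. No tractable query is lost: on these inputs, fully stratified rulesets with a polynomial chase express exactly the polynomial-time queries. This gives a natural logic for polynomial time on this class, with neither a choice operator nor an algebraic one. Choiceless Polynomial Time with counting fails on the same class, so stratified rules express queries that it cannot. The proof starts from the ability of the standard chase to create a single copy of a small symmetric pattern, and amplifies it to whole structures. We also show that post-processing cannot replace stratification. For a fixed negation-free ruleset, computing the lean result is NP-hard even when the chase has linear length.

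## 1 Introduction

Rule languages for RDF and for relational data commonly extend Datalog with default negation and with blank nodes (existential variables) in rule heads. With both features, the outcome can depend on the order of rule applications: an early application may create a redundant blank node, which a negated condition then detects. Krötzsch's *full stratification* [18] excludes this by ordering rules according to how they enable, disable or pre-empt one another. Küchenmeister, Ivliev, Arndt and Krötzsch [20] recently generalised it to *chain stratification*, with a view to RDF rules. Under either condition, all admissible orders give the same result up to renaming of blank nodes, and a finite result is *lean* (a *core*).

Both conditions reject some rulesets. We ask what this restriction gives up, and whether it is needed at all.

**Problem 1: Stratified rules might miss tractable queries.** Without a time bound, value invention is very expressive, since rules can enumerate all linear orders of the input [6,7]. Much less is known about a chase of polynomial length [19]. Ordered inputs pose no difficulty, as Datalog with input negation already expresses all polynomial-time queries there [10]. But input elements, like the blank nodes of an RDF graph, need not be ordered, and a unique result inherits every symmetry of the input. A stratified ruleset therefore cannot single out a pivot or a generator, as most algorithms do.

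The standard test case for this difficulty is the class of structures with *bounded colour classes*. Elements carry ordered colours, and each colour is used at most $q$ times. Isomorphism testing and canonisation are polynomial here, by group-theoretic algorithms that make many choices [4,14]. Fixed-point logic with counting does not capture polynomial time on this class [8]. Choiceless Polynomial Time with counting (CPT) [5] does so when the colour classes have abelian automorphism groups [11,3], and on graphs with dihedral colours [21]. However, a recent preprint [23] separates CPT from polynomial time, using structures that have bounded colour classes once a coordinate system is fixed. That particular example can be solved with rank operators [23] or with witnessed symmetric choice [24]. A natural logic for the whole class is posed as an open problem by Lichter and Schweitzer [21]; see also Dahan [9].

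One might expect stratified rules to share the limits of CPT, since their results do not depend on any choice. The following N3 rule shows a difference:

```
{?x :partner ?y . ?y :partner ?x} =>
  {_:a :next _:b . _:b :next _:c . _:c :next _:d . _:d :next _:a .
   _:a :for ?x . _:c :for ?x . _:b :for ?y . _:d :for ?y}.
```

For two partners there are two matches. Applying either one satisfies the other, so exactly one cycle is created. Exchanging the partners extends to the result, but only as a rotation of order four. Sets built from the input cannot behave like this, because an involution of the input acts on them with order at most two. This is the graph by which Abiteboul and Kanellakis showed that object-creating query languages cannot eliminate copies [2]; see also [25]. The standard chase does eliminate copies, but only of patterns that fit into a rule head.

**Problem 2: Stratification might be unnecessary.** One could run the chase without regard to redundancy and make the result lean afterwards. This is NP-hard for arbitrary graphs, but chase results are special. Answering a question of Fagin, Kolaitis and Popa [13], Gottlob and Nash [16] computed their cores in polynomial time for weakly acyclic rules. Marnette [22] extended this to rules with a terminating Skolem chase, and Gerlach [15] studies chase-based core computation beyond these cases. If every short standard chase could be made lean efficiently, then the analysis of redundant blank nodes would be only an optimisation.

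**Our results.** We settle Problem 1 for bounded colour classes. *Every polynomial-time query on such inputs is computed by a fully stratified ruleset whose chase has polynomial length* (Theorem 7). In particular, stratified rules go beyond CPT.

After the preliminaries (Section 2), we identify a form of symmetric rule head that never causes redundancy (Section 3). Such rules simulate *block machines*, which manipulate small unordered sets without seeing their elements (Section 4). The main step is to show that these machines can eliminate copies of arbitrarily large structures, and thereby decide isomorphism (Section 5). Section 6 draws the consequences. Two ingredients are borrowed. Adding one relation at a time, so that a group shrinks by a bounded index, goes back to Furst, Hopcroft and Luks [14]. Our twisting of blocks is the usual contracted product of group actions, whose abelian case underlies the CPT algorithms of [11,3].

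Section 7 answers Problem 2: the theorems of Gottlob, Nash and Marnette do not extend to the standard chase unless P = NP. Complete proofs are in the appendix.

## 2 Preliminaries

We use first-order notation with predicates of any arity, following [18,20].

**Rules.** A *database* is a set of atoms over constants and nulls. A *rule* has the form $B^+\wedge B^-\to\exists\vec z.\,H$. Here $B^+$ and $H$ are conjunctions of atoms, $B^-$ is a conjunction of negated atoms, and all universal variables occur in $B^+$. The universal variables of $H$ form the *frontier*. A rule without negation and existential variables is *Datalog*. A *match* maps the universal variables so that the body holds. It is *satisfied* if it extends to a mapping of $H$ into the database.

**The chase.** A *chase* starts from a null-free database and repeatedly applies an unsatisfied match, adding $H$ with fresh nulls for $\vec z$. No match may stay unsatisfied forever. A chase is *generating* if every applied match is still a match in its result. It is *Datalog-first* if existential rules are applied only when all Datalog rules are satisfied.

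Homomorphisms fix constants. A finite database is a *core* if all its endomorphisms are bijective. Every finite database is homomorphically equivalent to a core, which is unique up to isomorphism. Without negation, a chase result maps homomorphically into every model of the rules that contains the input [12].

**Reliances.** An *alternative match* for a rule application maps $H$ into a larger database, agrees with the application on universal variables, and misses one of the nulls it used. We write:

- $\rho_1\prec^+\rho_2$ if some application of $\rho_1$ creates a new unsatisfied match of $\rho_2$;
- $\rho_1\prec^-\rho_2$ if some application of $\rho_1$ destroys an unsatisfied match of $\rho_2$;
- $\rho_1\prec^\square\rho_2$ ($\rho_1$ *restrains* $\rho_2$) if there are databases $\mathcal I_a\subseteq\mathcal I_b$, obtained by applying $\rho_2$ and $\rho_1$ respectively, such that the former application has an alternative match in $\mathcal I_b$ that uses a fact of the latter.

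A ruleset is *fully stratified* if no cycle of these relations uses $\prec^-$ or $\prec^\square$. It is *classically stratified* if no cycle of predicate dependencies between its rules passes through a negated atom.

We use the following results of [18,20]. Every fully stratified ruleset is chain stratified. For a chain-stratified ruleset, every chase that respects the associated rule precedence is generating, its result is unique up to isomorphism, and this result is a core if it is finite. We do not need the definition of chain stratification itself.

**Inputs and queries.** An *input* is a finite null-free database over a fixed set of input predicates, including a binary predicate $\preceq$. Its *elements* are the constants that occur in it. It is *$q$-bounded* if $\preceq$ is a total preorder on the elements whose classes, the *colour classes*, have size at most $q$. A *query* assigns to each input a relation of fixed arity on its elements, and commutes with renaming elements. Rulesets report answers in a predicate $\mathit{Ans}$.

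## 3 Orbital Rules: Symmetric Heads without Restraints

All existential rules in our main construction have one form.

**Definition 1.** A rule is *orbital* if its head is $\bigwedge_{\pi\in G}P(\pi(\vec x,\vec z))$. Here $\vec x$ and $\vec z$ list the frontier and the existential variables without repetition, and $G$ is a group of permutations of the argument positions that preserves the set of positions of $\vec x$.

A ruleset is *orbital* if it is classically stratified and every rule with existential variables is orbital, with a predicate $P$ that is not an input predicate and occurs in no other rule head.

**Example 1.** The rule from the introduction corresponds to an orbital rule whose group is cyclic of order four:

$$
\begin{aligned}
\mathit{partner}(x,y)\wedge\mathit{partner}(y,x)\to\exists a,b,c,d.\;&P(x,y,a,b,c,d)\wedge P(y,x,b,c,d,a)\\
{}\wedge{}&P(x,y,c,d,a,b)\wedge P(y,x,d,a,b,c).
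\end{aligned}
$$

**Lemma 1.** *An orbital ruleset has no restraints, and is therefore fully stratified. If one run that exhausts its strata in order terminates on an input, then all such runs do, with isomorphic results.*

Each head atom lists all variables of the head. So if one application could supply a witness for another, then by symmetry the earlier one would already have satisfied the later one.

## 4 Block Machines: Computing without Seeing Elements

It is easier to program in a machine model than directly in rules.

**Definition 2.** A *block machine* consists of a constant $b$, a deterministic polynomial-time Turing machine (the *controller*), and a memory. The memory holds numbered *blocks* and numbered *relations*. Blocks are disjoint sets of at most $b$ elements. Each relation is a subset of a product of at most $b$ blocks, called its *scope*. The controller accesses the memory only by *steps* of the following kind.

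1. It names at most $b$ blocks, and at most $b$ relations with scopes among them. These form a many-sorted structure $U$.
2. It is told the isomorphism type of $U$, as a fixed representative $U_0$.
3. It chooses an extension $V_0$ of $U_0$ by at most $b$ blocks and $b$ relations, subject to the condition

   (E) every automorphism of $U_0$ extends to an automorphism of $V_0$.
4. A copy of the new part of $V_0$ is added to the memory, attached along some isomorphism $U_0\to U$.

By (E), the isomorphism used in item 4 affects only the names of the new elements.

A $q$-bounded input with $n$ colour classes is loaded as $n$ blocks, with one relation for each input predicate and each tuple of classes. The controller receives $n$ in unary. It outputs relations over the input blocks, whose union is its answer.

Call a quantity *bounded* if it has a bound independent of the input. A construction on boundedly many blocks satisfies (E) whenever it commutes with isomorphisms. This covers products, quotients, sets of maps and group actions, and we use such constructions without further comment.

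**Example 2 (cont.).** Attaching a directed 4-cycle to a two-element block, as in Example 1, satisfies (E). No construction that commutes with isomorphisms produces it.

A machine cannot select an element of a block, but it can try all of them.

**Lemma 2 (branching).** *Suppose a block machine expects a marked element $o$ of a block $O$. Then another block machine runs it for all $o\in O$, and stores each output as the union of its versions, tagged by $o$.*

Branching multiplies block sizes by $|O|$, so it may only be nested to bounded depth.

**Theorem 3.** *For every block machine on $q$-bounded inputs, there is a constant-free orbital ruleset with the following properties. On every input, every generating chase has polynomial length. On a $q$-bounded input, its $\mathit{Ans}$-facts are the answer of the machine.*

The controller is simulated in Datalog. A step becomes an orbital rule whose group is the automorphism group of $V_0$. Condition (E) says exactly that one application satisfies all matches for that step.

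## 5 Links: Deciding Isomorphism without Choice

In this section, a *structure* consists of blocks $X_1,\dots,X_n$ and relations $R_1,\dots,R_\ell$, each with a scope of at most $r$ blocks. Structures that are compared have the same $n$, $\ell$ and scopes. An isomorphism is a tuple $(f_1,\dots,f_n)$ of bijections between corresponding blocks that maps each relation onto its counterpart. Block sizes and $r$ are bounded.

**Definition 3.** A *coset* is a non-empty set $F$ of bijections between two sets with $FF^{-1}F=F$. A *link* from $A$ to $B$ is a tuple $F=(F_1,\dots,F_n)$ of cosets between corresponding blocks. Its *width* is $\max_i|F_i|$. A *solution* is an isomorphism $f\colon A\to B$ with $f_i\in F_i$ for all $i$. A link is *solvable* if it has a solution.

Links are multiplied and inverted componentwise, as sets of maps. A coset is stored as a block with its evaluation relation. A link thus has a local description, although it may have exponentially many solutions.

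**Definition 4.** A *coherent family* consists of a non-empty block $O$, structures $A_o$ for $o\in O$, and solvable links $F(o,o')$ from $A_o$ to $A_{o'}$ with
$$F(o',o'')\,F(o,o')=F(o,o'').$$
A *gluing* of the family is a structure $A_*$ with solvable links $E_o$ from $A_o$ to $A_*$ such that
$$E_{o'}^{-1}E_o=F(o,o')\qquad\text{for all }o,o'\in O.$$

In a coherent family, each $F(o,o)$ is a tuple of groups. In a gluing, $E_o=eF(o,o)$ for any solution $e$ of $E_o$, and $E_{o'}F(o,o')=E_o$.

With free choice, one could take $A_*$ to be any $A_o$. The task is to obtain a single copy without preferring any $o$.

**Example 3.** Suppose the automorphisms of $B$ act transitively on a block $O$. Let $A_o$ be $B$ with $o$ marked, and link these structures by all blockwise bijections. A gluing is a fresh copy of $B$ with one marked element. It has the effect of a choice, yet does not single out any element of $B$.

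**Theorem 4.** *For every $m$ there are block machines $\mathsf{Test}_m$ and $\mathsf{Glue}_m$ for links of width at most $m$. The first decides whether a link is solvable. The second constructs a gluing of a coherent family.*

For $m=1$, a link is a single tuple of bijections. Testing it is a local check for each relation, and gluing is a quotient of the disjoint union. Larger widths are handled by a mutual recursion of bounded depth.

**Lemma 5.** *For $m\ge2$, the machine $\mathsf{Test}_m$ can be built from $\mathsf{Test}_{m-1}$ and $\mathsf{Glue}_{m-1}$.*

The machine adds one relation at a time and describes the solutions modulo a proper normal subgroup in each block. This quotient is kept in the form of a direct product. Each factor can then be fixed in the manner of Example 3, by gluing along narrower links. What remains is a narrower link to test.

**Lemma 6.** *For $m\ge2$, the machine $\mathsf{Glue}_m$ can be built from $\mathsf{Test}_m$ and $\mathsf{Glue}_{m-1}$.*

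Here we take a maximal set of blocks on which the automorphisms act independently. Once these blocks are fixed, every local group is smaller. Each of them is glued by a single machine step, which is the only place where we need the phenomenon of Example 2.

## 6 Capturing Polynomial Time

**Theorem 7.** *Let $q\ge1$ and let $Q$ be a polynomial-time query. There is a constant-free orbital ruleset, hence a fully stratified and chain-stratified one, such that:*

1. *on every input, every generating chase has polynomial length;*
2. *on every $q$-bounded input, the $\mathit{Ans}$-facts of such a chase are exactly the answers to $Q$.*

Using $\mathsf{Test}_{q!}$, the controller learns an ordered copy of the input, one relation at a time. It then evaluates $Q$ on this copy.

The time bound can be made part of the syntax. A *clocked ruleset* is a constant-free orbital ruleset with a polynomial $p$. On an input $\mathcal D$, it exhausts the strata in order. It returns the $\mathit{Ans}$-tuples of input elements if this ends with at most $p(|\mathcal D|)$ facts, and nothing otherwise.

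**Corollary 8.** *Clocked rulesets have a decidable syntax, and each defines a polynomial-time query. They thus form a logic in the sense of Gurevich [17]. For every $q$, this logic captures polynomial time on $q$-bounded inputs. So do the constant-free fully stratified rulesets with a polynomial chase, and likewise the chain-stratified ones.*

No further generalisation of chain stratification can therefore add a tractable query on these inputs. Combining Theorem 7 with the lower bound of [23] gives a separation.

**Corollary 9.** *Some fully stratified ruleset with a polynomial chase computes a Boolean query that is not definable in CPT with counting.*

## 7 Leanness without Stratification

We now turn to Problem 2. Consider Boolean circuits whose gates are inputs or NAND gates. A circuit is encoded by facts $\mathit{In}(g)$ and $\mathit{Nand}(g,g_1,g_2)$. The predicates $\mathit{First}$, $\mathit{Next}$ and $\mathit{Last}$ list its gates in a topological order that ends with the output gate.

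Let $\beta$ abbreviate $\mathit{Last}(o)\wedge\mathit{Done}(f,o)\wedge\mathit{New}(f,s')\wedge\mathit{Copy}(f,f,f_0,f_1)$, and write $\vec y$ for $y_0,y_1$. Indices $a,c$ range over $\{0,1\}$. The ruleset $\mathcal R_{\mathrm{lean}}$ is:

$$
\begin{aligned}
&\to\exists s.\,\mathit{Run}(s)&&(1)\\
\mathit{Run}(s)\wedge\mathit{In}(g)&\to\exists t.\,\mathit{At}(s,g,t)&&(2)\\
\mathit{Nand}(g,g_1,g_2)\wedge\mathit{At}(s,g_1,t_1)\wedge\mathit{At}(s,g_2,t_2)&\to\exists t.\,\mathit{At}(s,g,t)\wedge\mathit{Op}(t_1,t_2,t)&&(3)\\
\mathit{Last}(o)\wedge\mathit{At}(s,o,f)&\to\exists s'.\,\mathit{New}(f,s')&&(4)\\
\mathit{Last}(o)\wedge\mathit{At}(s,o,f)\wedge\mathit{At}(s,g,t)&\to\exists\vec y.\,\mathit{Copy}(f,t,\vec y)&&(5)\\
\mathit{First}(g)\wedge\mathit{At}(s,g,t)\wedge\mathit{Copy}(f,t,\vec y)&\to\mathit{Done}(f,g)&&(6)\\
\mathit{Done}(f,g')\wedge\mathit{Next}(g',g)\wedge\mathit{At}(s,g,t)\wedge\mathit{Copy}(f,t,\vec y)&\to\mathit{Done}(f,g)&&(7)\\
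\beta&\to\mathit{Run}(s')\wedge\mathit{New}(f_0,s')\wedge\mathit{New}(f_1,s')&&(8)\\
\beta\wedge\mathit{At}(s,g,t)\wedge\mathit{Copy}(f,t,\vec y)&\to\textstyle\bigwedge_a\mathit{At}(s',g,y_a)\wedge\mathit{Copy}(f_0,y_a,\vec y)\wedge\mathit{Copy}(f_1,y_a,y_a,y_a)&&(9)\\
\beta\wedge\mathit{Op}(t,t',t'')\wedge\mathit{Copy}(f,t,\vec y)\wedge\mathit{Copy}(f,t',\vec y\,')\wedge\mathit{Copy}(f,t'',\vec y\,'')&\to\textstyle\bigwedge_{a,c}\mathit{Op}(y_a,y'_c,y''_{\mathrm{nand}(a,c)})&&(10)
\end{aligned}
$$

Rules (1)–(3) create one null per gate. The other rules use these nulls to build a second structure, with two truth values per gate. This structure is a model by itself, and it can be folded onto a single evaluation exactly if that evaluation outputs 1.

**Theorem 10.** *On the encoding of a circuit, every Datalog-first chase of $\mathcal R_{\mathrm{lean}}$ has linear length. The core of its result has one null per gate if the circuit is satisfiable, and two nulls per gate otherwise. Computing this core is therefore NP-hard.*

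A fixed query with negation can ask whether the output gate has two different nulls in the core. Unless P = NP, no stratified ruleset with a polynomial chase computes its answer.

If the encoding also contains the linear order of the gates, then being a circuit is first-order definable. Guarding rule (1) by this check, using stratified negation, makes the Datalog-first chase polynomial on all inputs.

## 8 Conclusion

On inputs with bounded colour classes, stratified rules with a polynomial chase express all tractable queries, including some beyond CPT. Without stratification, lean results can be intractable even when the chase is short.

Theorem 7 concerns expressive power. Its rulesets have very large arities and exponents, and it makes no claim about unbounded colour classes. Open directions include (1) an extension to graphs of bounded degree, (2) a version whose rules use only triples and remain stratified, and (3) the power of stratified rules with aggregates on arbitrary inputs.

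## A Proof for Section 3

**Proof of Lemma 1.** A rule without existential variables has no alternative matches. So let $\rho$ be orbital, with predicate $P$ and group $G$. Only $\rho$ itself can add a $P$-fact.

Consider an application with arguments $(\vec a,\vec n)$, and an application with arguments $(\vec b,\vec m)$ whose resulting database contains the facts of the first. Suppose that a mapping $(\vec a,\vec c)$ of the head uses a fact of the second application. Then $(\vec a,\vec c)=\pi(\vec b,\vec m)$ for some $\pi\in G$.

- If the two applications share a fact, then $\vec n$ is a permutation of $\vec m$, and hence of $\vec c$. The mapping misses no null, so it is not an alternative match.
- Otherwise, the facts of the first application were present before the second. Then $\pi^{-1}(\vec a,\vec n)$ shows that the second match was already satisfied, which is impossible.

Thus there are no restraints. The relations $\prec^+$ and $\prec^-$ are contained in the positive and negative predicate dependencies. Classical stratification therefore implies full stratification.

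For the second claim, fix a representative $\vec a$ of each $G$-orbit of frontier tuples, and name the nulls for this orbit by Skolem terms over $\vec a$. Up to renaming its fresh nulls, an application to any tuple of the orbit adds the same facts. A match is satisfied exactly if these facts are present. Each stratum is thus evaluated like a positive logic program with function symbols. Every run stays within its least model, and a terminating run reaches it. ∎

## B Proofs for Section 4

**Proof of Lemma 2.** The *history* of $o$ is the sequence of types that the controller has seen in the run for $o$. The simulating controller follows each history that occurs, of which there are at most $|O|$ at any time. It stores the set $O'$ of elements with that history as a relation. Blocks and relations created in these runs are stored as tagged disjoint unions.

Suppose the next step inspects $U_o$, for $o\in O'$. The simulator inspects the structure $U$ consisting of $O$, $O'$, the shared data and the tagged unions involved. The type of $U$ reveals which types occur among the $U_o$, and $O'$ is split accordingly.

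For each type, the simulator adds all the requested extensions $V_o$ in one step. An automorphism $\sigma$ of $U$ maps $U_o$ onto $U_{\sigma o}$. By (E), this isomorphism extends to one from $V_o$ to $V_{\sigma o}$. The new parts are disjoint, so these extensions combine, and the simulating step satisfies (E). At the end, corresponding outputs of the different histories are united. ∎

**Proof of Theorem 3.** The ruleset has four parts. Only the first uses negation.

*Loading.* Every first-order definable relation is computed by non-recursive rules with stratified negation [1], with equality derived as $\mathit{Eq}(x,x)$. In this way we compute:

- a nullary predicate $\mathit{Ok}$, stating that the input is $q$-bounded;
- predicates $\mathit{Class}_k(\vec x)$, stating that $\mathit{Ok}$ holds and $\vec x$ lists a colour class of size $k$ without repetition;
- the first and last class, the successor relation on classes, and whether there is no class;
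- for each input predicate and each table $T$, the listings of classes on which that predicate has table $T$.

Here a *table* describes a relation by positions in the listings of its blocks. There are finitely many tables.

*The controller.* The orbital rules
$$\mathit{Class}_k(\vec x)\to\exists u.\textstyle\bigwedge_{\pi\in S_k}\mathit{Name}_k(\pi\vec x,u)\qquad\text{and}\qquad\mathit{Ok}\to\exists u,v.\,\mathit{Pad}(u,v)$$
create one null per class and two more. Datalog rules arrange these $n+2$ nulls in a successor order. Tuples of a fixed length over this order serve as times, tape positions and memory addresses. The controller is then simulated in Datalog as usual [10]. We may assume that it announces requests in its state, and gives the addresses of old and new objects by the positions of auxiliary heads.

*The memory.* A block at address $\vec a$ is represented by facts $\mathit{Blk}_k(\vec a,\vec x)$, for all listings $\vec x$ of it. A relation is represented by facts $\mathit{Rel}_T(\vec a,\vec x_1,\dots,\vec x_j)$, for all listings of the blocks in its scope, where $T$ is its table for these listings. For the input, Datalog rules derive these facts from the first two parts.

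For each of the finitely many representatives $U_0$, there is a conjunction $\varphi_{U_0}(\vec a,\vec x)$ of such atoms stating that $\vec x$ is an isomorphism from $U_0$ to the structure at the addresses $\vec a$.

*Steps.* For all $U_0$, and all $V_0$ that satisfy (E), we add
$$
\begin{aligned}
\mathit{Ask}(\vec t,\vec a)\wedge\varphi_{U_0}(\vec a,\vec x)&\to\mathit{Type}_{U_0}(\vec t),\\
\mathit{Make}_{U_0,V_0}(\vec t,\vec a)\wedge\varphi_{U_0}(\vec a,\vec x)&\to\exists\vec z.\textstyle\bigwedge_{\pi\in\mathrm{Aut}(V_0)}\mathit{New}_{U_0,V_0}(\vec t,\pi(\vec x,\vec z)).
\end{aligned}
$$
Here $\vec t$ is the time, $\vec z$ lists the new elements of $V_0$, and there is one $\mathit{Ask}$ predicate for each format of request. The controller continues once a $\mathit{Type}$ fact is available. Datalog rules derive the $\mathit{Blk}$ and $\mathit{Rel}$ facts of the new objects from $\mathit{New}$. Further Datalog rules copy the tuples of output relations to $\mathit{Ans}$.

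This ruleset is orbital. In a generating chase, the first part derives exactly the intended relations, since a stratified program has only one stable model.

Two matches of the second rule above for the same time $\vec t$ differ by an automorphism of $U_0$. By (E), applying one satisfies the other. So each machine step is carried out once. All resulting $\mathit{New}$ facts describe the same blocks and relations, because they differ by automorphisms of $V_0$.

By induction on time, every derived fact is true of a single run of the machine. By fairness, all facts representing this run are derived. There are polynomially many nulls, hence polynomially many facts, and each chase step adds a fact. If $\mathit{Ok}$ fails, no null is created. ∎

## C Proofs for Section 5

Theorem 4 follows from the case $m=1$ and Lemmas 5 and 6. In both proofs below, the machine performs polynomially many steps and calls. All calls concern structures with the same block sizes and no more relations, and branching is nested to bounded depth. So running times stay polynomial and blocks stay bounded.

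**Proof of Lemma 5.** Let $F$ be a link from $A$ to $B$ of width at most $m$, and put $G_i=F_iF_i^{-1}$.

*Quotients.* The machine maintains normal subgroups $N_i$ of $G_i$ with $|N_i|<m$, initially trivial. Put
$$L_i=G_i/N_i,\qquad\Phi_i=\{N_if:f\in F_i\}.$$
The group $L_i$ acts regularly on $\Phi_i$. Each $\phi\in\prod_i\Phi_i$ is a link from $A$ to $B$, and each $w\in\prod_iL_i$ is a link from $B$ to $B$. These links have width less than $m$.

At certain points, the machine *refines* an index $i$ and starts again. It either enlarges $N_i$ to another proper normal subgroup, or replaces $F_i$ by a smaller coset without losing a solution and resets $N_i$ to the trivial group. This happens at most $m^2$ times per index.

Let $A_j$ and $B_j$ keep only the first $j$ relations. Let $S_j$ be the set of all $\phi$ that are solvable as links from $A_j$ to $B_j$. Let $W_j$ be the group of all $w$ that are solvable as links from $B_j$ to itself. If $S_j$ is non-empty, then $W_j$ acts regularly on it. We must decide whether $S_\ell\neq\emptyset$.

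The group $W_j$ is the image of the group of automorphisms of $B_j$ that lie in $\prod_iG_i$. Under this group, the relation $R_{j+1}$ has at most $m^r$ images. Hence $[W_j:W_{j+1}]\le m^r$.

*Descriptions.* A *description* of $S_j\neq\emptyset$ has two parts.

1. A set $I\subseteq\{1,\dots,n\}$ such that the projection $W_j\to\prod_{s\in I}L_s$ is an isomorphism. The coordinates $(\phi_s)_{s\in I}$ then range freely over $S_j$ and determine $\phi$. For $T\subseteq I$, let $M_T$ be the direct factor of $W_j$ corresponding to $\prod_{s\in T}L_s$.
2. For each $i$, a *program* that computes $\phi_i$ from these coordinates. It consists of blocks $Z_0,\dots,Z_{|I|}=\Phi_i$ of size at most $m$, each with an action of $W_j$, which is the natural one on $\Phi_i$. It has a start element of $Z_0$ that is fixed by $W_j$, and equivariant maps $\Phi_s\times Z_{h-1}\to Z_h$, where $s$ is the $h$-th index in an enumeration of $I$. For each $\phi\in S_j$, reading the $\phi_s$ leads from the start element to $\phi_i$.

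Actions are stored separately for each factor $L_s$, so all this data is local. For $j=0$, let $I$ contain all indices. The program for $i$ uses singleton blocks until it reads $\phi_i$, and then keeps this value.

Given a description of $S_j$, we show how to obtain one of $S_{j+1}$, unless we refine or find that $S_{j+1}=\emptyset$. Write $W=W_j$ and $W'=W_{j+1}$.

Let $W''$ be the intersection of the $W$-conjugates of $W'$. It is normal in $W$ and has index at most $(m^r)!$. For bounded $T$, we compute $W'\cap M_T$ by branching over $w\in M_T$ and calling $\mathsf{Test}_{m-1}$ on the link $w$ from $B_{j+1}$ to itself. The components of $w$ are read off from its actions on the $\Phi_i$. Since $M_T$ is a direct factor, $W''\cap M_T$ is the intersection of the $M_T$-conjugates of $W'\cap M_T$.

We run Steps 1–4 below twice, first for $C=W''$ and then for $C=W'$. Before the second run, we will have ensured that $W'$ projects onto every $L_i$.

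*Step 1: Decomposing $C$.* For $s\in I$, let
$$U_s=\{w_s:w\in C,\ w_t=1\text{ for all }t\in I\text{ with }t<s\}.$$
Then $[W:C]=\prod_s[L_s:U_s]$, so the set $J=\{s:U_s\ne L_s\}$ is bounded.

An element of $C$ that is trivial before $s$ can be made trivial at all later $t\in I\setminus J$, without changing its coordinate $s$. To see this, go through these $t$ in increasing order, and multiply by an element of $C$ that is trivial before $t$. Hence $U_s$ is the projection of $C\cap M_{\{s\}\cup\{t\in J\,:\,t>s\}}$. We can therefore compute the $U_s$ in decreasing order of $s$.

The normaliser of $C$ in $W$ projects onto $L_s$ in both runs, so $U_s$ is normal in $L_s$. If some $U_s$ is neither trivial nor $L_s$, we refine $s$ by replacing $N_s$ with the preimage of $U_s$.

Otherwise, let $I\setminus J=\{s_1,\dots,s_k\}$. The projection $C\to\prod_hL_{s_h}$ is injective, because the first non-trivial coordinate of an element of $C$ cannot lie in $J$. Both groups have the same order. So
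$$C=C_1\times\dots\times C_k,\qquad\text{where }C_h=C\cap M_{\{s_h\}\cup J}.$$
The factor $C_h$ acts regularly on $P_h:=\Phi_{s_h}$, and trivially on $P_l$ for $l\ne h$. Put $P=\prod_hP_h$. This product is never stored.

*Step 2: Twisting blocks.* For a block $Z$ with an action of $C$, define
$$Z^0=Z,\qquad Z^h=(P_h\times Z^{h-1})/C_h.$$
For $p\in P_h$, let $\theta^h_p$ send $z\in Z^{h-1}$ to the orbit of $(p,z)$. This is a bijection onto $Z^h$, and $\theta^h_{wp}(wz)=\theta^h_p(z)$ for $w\in C_h$. The later factors commute with $C_h$, so they act on $Z^h$ by $u\,\theta^h_p(z)=\theta^h_p(uz)$.

For $p\in P$, put $\theta_p=\theta^k_{p_k}\cdots\theta^1_{p_1}$. Then
$$\theta_{wp}(wz)=\theta_p(z)\qquad\text{for all }w\in C.\tag{$*$}$$

The maps $\theta^h_p$ carry equivariant maps and fixed elements to the next stage, with an outcome that is independent of $p$. We twist all programs in this way, stage by stage.

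By $(*)$, the element $\theta_p(p_h)$ of $\Phi_{s_h}^k$ does not depend on $p$. Call it $d_h$. It can be computed stage by stage, since on this block $\theta^l_{p_l}$ does not depend on $p_l$ for $l\neq h$.

*Step 3: Twisting $B$.* We construct structures $B^0=B_{j+1},B^1,\dots,B^k$. At stage $h$ we maintain the following data.

- For $u$ in the factors $C_l$ with $l>h$, there are solvable links $\lambda^h(u)$ from $B^h$ to itself. They have width less than $m$ and multiply like the group elements.
- For $z\in\Phi_i^h$, there is a coset $\langle z\rangle$ from block $i$ of $A$ to block $i$ of $B^h$, with $\langle uz\rangle=\lambda^h(u)_i\langle z\rangle$.

Initially, $\lambda^0(u)=u$ and $\langle z\rangle=z$.

For stage $h$, take a copy of $B^{h-1}$ for each $p\in P_h$. Link copy $p$ to copy $wp$ by $\lambda^{h-1}(w)$, for $w\in C_h$. This family is coherent. So $\mathsf{Glue}_{m-1}$ returns $B^h$ and solvable links $E^h_p$ with $E^h_{wp}\lambda^{h-1}(w)=E^h_p$. Define
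$$\lambda^h(u)=E^h_p\,\lambda^{h-1}(u)\,(E^h_p)^{-1},\qquad\langle\theta^h_p(z)\rangle=(E^h_p)_i\langle z\rangle.$$
The first expression is independent of $p$ because $u$ commutes with $C_h$. The second is well defined because $(E^h_{wp})_i\langle wz\rangle=(E^h_p)_i\langle z\rangle$. The invariants are preserved, since $E^h_p=e\,\lambda^{h-1}(1)$ for an isomorphism $e$.

For the same reason, for $p\in P$ and $\phi\in\prod_i\Phi_i$, the link $(\langle\theta_p(\phi_i)\rangle)_i$ equals $e\phi$ for some isomorphism $e\colon B_{j+1}\to B^k$. It has width less than $m$. It is solvable as a link from $A_{j+1}$ to $B^k$ if and only if $\phi\in S_{j+1}$.

*Step 4: Testing the orbits.* Branch over the bounded set of all $a\in\prod_{s\in J}\Phi_s^k$. Run the twisted program for $i$ on the inputs $d_1,\dots,d_k$ and $a$, and call its output $\psi_i(a)\in\Phi_i^k$.

For $p\in P$, let $\phi^{p,a}\in S_j$ have the coordinates $p$ on $I\setminus J$ and $\theta_p^{-1}(a)$ on $J$. Since $\theta_p$ commutes with the programs,
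$$\theta_p(\phi^{p,a}_i)=\psi_i(a)\qquad\text{for all }i.$$
By $(*)$, we have $\phi^{wp,a}=w\phi^{p,a}$ for $w\in C$. So the sets $S(a)=\{\phi^{p,a}:p\in P\}$ are exactly the $C$-orbits of $S_j$, each occurring once.

Since $C\le W'$, each $S(a)$ is contained in $S_{j+1}$ or disjoint from it. By Step 3, a call of $\mathsf{Test}_{m-1}$ on the link $(\langle\psi_i(a)\rangle)_i$ from $A_{j+1}$ to $B^k$ tells which. We say that $a$ *passes* in the former case.

We also obtain programs for $S(a)$. The program for $i$ has the blocks $\Phi_i^k,\dots,\Phi_i^0$, the start element $\psi_i(a)$, and the maps
$$P_h\times\Phi_i^h\to\Phi_i^{h-1},\qquad(p,z)\mapsto(\theta^h_p)^{-1}(z).$$
Let $C_l$ act on $\Phi_i^h$ as in Step 2 if $l>h$, and trivially if $l\le h$. The identities of Step 2 show that these maps are $C$-equivariant. All the blocks have size $|\Phi_i|\le m$.

*Using the two runs.* If no $a$ passes in the first run, then $S_{j+1}=\emptyset$ and we answer no.

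Otherwise, we compute the projection of $S_{j+1}$ to each $\Phi_i$, by collecting the reachable elements in the programs of all passing $a$. If this projection is a proper subset of $\Phi_i$, then the union of its members is a smaller coset that retains all solutions of $F$. We refine $i$ accordingly.

If there is no such $i$, then $W'$ projects onto every $L_i$, as the second run requires. In that run, $S_{j+1}$ is a single $C$-orbit, so exactly one $a$ passes. Its programs, together with the set $I\setminus J$, describe $S_{j+1}$. The old programs are no longer needed, so descriptions do not grow.

If we reach a description of $S_\ell$, we answer yes. ∎

**Proof of Lemma 6.** To *trim* a solvable link means to replace each component by the set of maps that occur in solutions. The result is a link with the same solutions. It is computed by trying each member of each component with $\mathsf{Test}_m$.

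Trimming preserves coherence, because the solution sets of a coherent family also compose. Moreover, if the links $E_o$ glue the trimmed family, then the links $E_oF(o,o)$ glue the original one. So we may assume that the given family is trimmed.

Write $G^o=F(o,o)$, and let $K^o$ be its group of solutions. It projects onto each $G^o_i$.

*Independent blocks.* Start with $I=\emptyset$ and go through $s=1,\dots,n$. Add $s$ to $I$ if the elements of $K^o$ that are the identity at all indices already in $I$ still project onto $G^o_s$. This is decided by $\mathsf{Test}_m$. The outcome does not depend on $o$, since a solution of $F(o,o')$ conjugates $K^o$ to $K^{o'}$.

By construction, the projection $K^o\to\prod_{s\in I}G^o_s$ is onto. Its kernel has a trivial image at each index in $I$, and a proper image in $G^o_i$ at each other index $i$.

A *copy* of $A_o$ is a structure $A'$ with a solvable link $H$ from $A_o$ such that $H^{-1}H=G^o$. Between a copy $(A',H)$ of $A_o$ and a copy $(A'',H')$ of $A_{o'}$, we have the link $H'F(o,o')H^{-1}$. The properties of $I$ give:

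> (†) If we prescribe one member of this link at each index in $I$, it remains solvable, and its trimming has width less than $m$.

*Step 1: Gluing the independent blocks.* For each $s\in I$, we create a fresh block $Y_s$ and cosets $T_s^o$ from block $s$ of $A_o$ to $Y_s$, such that
$$(T_s^{o'})^{-1}T_s^o=F(o,o')_s.$$
This takes one machine step. Its structure $U$ consists of $O$, the blocks with index $s$, and the cosets $F(o,o')_s$.

In the representative $U_0$, fix some $o_0$. Let $Y_s$ be a duplicate of block $s$ of $A_{o_0}$, and put $T_s^o=F(o,o_0)_s$. To check (E), let $\sigma$ be an automorphism of $U_0$ and take any $f\in F(\sigma o_0,o_0)_s$. Let $\sigma$ act on $Y_s$ as $f\sigma$. This maps $T^o_s$ to $fF(\sigma o,\sigma o_0)_s=T_s^{\sigma o}$, as required.

*Step 2: Aligning each structure with the $Y_s$.* Branch over $o\in O$. We construct a copy $(A'_o,H^o)$ of $A_o$ with distinguished bijections
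$$y_s^o\in T^o_s(H^o_s)^{-1}\qquad(s\in I).$$

Start from the copy $(A_o,G^o)$ and treat the indices $s\in I$ in turn. Let $(A',H)$ be the current copy, with bijections $y_t$ for the earlier indices $t$. Put $P=T_s^oH_s^{-1}$.

Take a duplicate of $A'$ for each $p\in P$. To link duplicate $p$ to duplicate $p'$, start from $HH^{-1}$. Prescribe $p'^{-1}p$ at $s$ and the identity at all other indices of $I$, and trim. By (†), these links are solvable and have width less than $m$. Their solution sets compose, so the family is coherent. Let $\mathsf{Glue}_{m-1}$ return $A''$ and links $E_p$.

At the indices in $I$, the components of $E_p$ are single bijections. The equation defining a gluing shows that none of the following depends on $p$:
$$E_pH,\qquad p\,(E_p)_s^{-1},\qquad(E_p)_t\quad(t\in I\setminus\{s\}).$$
We continue with the copy $(A'',E_pH)$. We set $y_s=p\,(E_p)_s^{-1}$, and replace each earlier $y_t$ by $y_t(E_p)_t^{-1}$. These bijections lie in the required cosets.

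*Step 3: Gluing the aligned copies.* In the link $H^{o'}F(o,o')(H^o)^{-1}$, prescribe $(y^{o'}_s)^{-1}y^o_s$ at each $s\in I$, and trim. The prescribed maps belong to this link by Step 1.

By (†), we obtain a coherent family $(A'_o)_{o\in O}$ of width less than $m$. Let $\mathsf{Glue}_{m-1}$ return $A_*$ and links $E'_o$. The links $E_o=E'_oH^o$ are solvable.

Each component of $(E'_{o'})^{-1}E'_o$ is a non-empty subset of the corresponding component of $H^{o'}F(o,o')(H^o)^{-1}$. Therefore
$$E_{o'}^{-1}E_o=G^{o'}F(o,o')G^o=F(o,o'),$$
and we have a gluing. ∎

## D Proofs for Section 6

**Proof of Theorem 7.** By Lemma 1 and Theorem 3, it suffices to give a block machine for $Q$. Let $A$ be the loaded input.

The machine creates blocks of the same sizes, each with a linear order. These will carry a structure $B$. Let $F$ be the link whose components contain all bijections. It has width at most $q!$.

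For $j=1,\dots,\ell$, the machine tries the boundedly many tables for the $j$-th relation of $B$. It keeps the first one for which $\mathsf{Test}_{q!}$ finds $F$ solvable from $A_j$ to $B_j$. Such a table exists: take the image of $R_j$ under an isomorphism $A_{j-1}\to B_{j-1}$.

In the end, the controller knows all tables of $B$, and hence an encoding of a database that is isomorphic to the input. If $Q$ is Boolean, it evaluates $Q$ on this encoding.

If $Q$ has arity $k>0$, the machine considers each $k$-tuple of colour classes and branches over the tuples of their elements. It adds $k$ singleton relations that mark the current tuple, obtains an ordered copy as above, and tests whether the marked tuple is an answer there. The accepted tuples form an output relation. ∎

**Proof of Corollary 8.** Being orbital is a syntactic property. By Lemma 1, the answer of a clocked ruleset does not depend on the order of applications. It commutes with renaming elements, since the rules contain no constants.

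Each chase step adds a fact and can be found in polynomial time. So the answer is computable in polynomial time, by stopping as soon as the bound is exceeded. Likewise, a constant-free chain-stratified ruleset with a polynomial chase has a unique result that is computable in polynomial time. Theorem 7 gives the converse for all three classes. ∎

**Proof of Corollary 9.** We use the following from the proof of the main theorem of [23]. There is a polynomial-time Boolean query $Q$ that separates two structures $A^0_L$ and $A^1_L$, for each $L\ge2$. Every CPT program with counting gives the same answer on both, for all sufficiently large $L$. Each structure is partitioned into parts of size at most $q=3^{29}$, indexed by the vertices and edges of the $L\times L\times L$ grid. The partition and the incidence between the parts are first-order definable.

Let $\mathcal R$ be the ruleset that Theorem 7 provides for $q$ and for $Q$, where $Q$ ignores $\preceq$. Suppose that a CPT program computes the same query on all $q$-bounded inputs.

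A grid vertex is determined by its distances to four suitable corners. So another CPT program can form all quadruples of vertex parts whose distances distinguish all vertices. Each such quadruple defines a linear order on the vertex parts, and then on the edge parts, which gives a $q$-bounded expansion of the structure. Running the assumed program on these expansions separates $A_L^0$ from $A_L^1$ for all $L$. This is a contradiction. ∎

## E Proof for Section 7

**Proof of Theorem 10.** Let $\mathcal D$ encode a circuit with output gate $o$. Let $\mathcal N$ extend $\mathcal D$ by a null $\sigma$, by nulls $g_0$ and $g_1$ for each gate $g$, and by the following facts, for all gates $g$ and all $a,c\in\{0,1\}$:

- $\mathit{Run}(\sigma)$, $\mathit{At}(\sigma,g,g_a)$, $\mathit{New}(o_a,\sigma)$ and $\mathit{Done}(o_a,g)$;
- $\mathit{Op}(h_a,h'_c,g_{\mathrm{nand}(a,c)})$ whenever $\mathit{Nand}(g,h,h')\in\mathcal D$;
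- $\mathit{Copy}(o_0,g_a,g_0,g_1)$ and $\mathit{Copy}(o_1,g_a,g_a,g_a)$.

*$\mathcal N$ is a model.* Rules (1)–(7) are clearly satisfied. In rules (8)–(10), the variable $f$ maps to $o_0$ or to $o_1$.

If it maps to $o_0$, then each pair $\vec y$ maps to the two nulls of the gate concerned, and $(f_0,f_1)$ maps to $(o_0,o_1)$. The conclusions are then among the listed facts.

If it maps to $o_1$, then each $\mathit{Copy}(f,t,\vec y)$ forces $y_0=y_1=t$, and in particular $f_0=f_1=f$. Every conclusion is then an atom of the body, or the fact $\mathit{Run}(\sigma)$.

*The chase.* Until $\beta$ holds, the chase creates only the following nulls: one by rule (1), a null $t_g$ for each gate by rules (2) and (3), one by rule (4), and a pair for each gate by rule (5). The body $\beta$ first holds for $f=t_o$. By rules (6) and (7), this happens exactly when all these nulls exist.

Identify the null of rule (4) with $\sigma$, and the pair for $t_g$ with $g_0,g_1$. The Datalog rules now run to completion. Rules (8)–(10) for $f=t_o$, followed by rules (6) and (7), derive all facts of $\mathcal N$ on these nulls.

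In rules (2)–(5), the variable $s$ keeps a match either within $\mathcal N$ or among the nulls $t_g$. In rules (6)–(10), a match with $f\in\{o_0,o_1\}$ lies within $\mathcal N$. Matches within $\mathcal N$ are satisfied because $\mathcal N$ is a model, and all others have already been dealt with. So the chase ends, with linearly many facts.

Its result contains $\mathcal N$, and maps homomorphically into the model $\mathcal N$. The two therefore have the same core.

*The core.* Every endomorphism of $\mathcal N$ fixes $\sigma$ and maps each set $\{g_0,g_1\}$ into itself. Call a map $v$ from gates to $\{0,1\}$ an *evaluation* if it respects all NAND gates.

Suppose that some evaluation has $v(o)=1$. Then $g_a\mapsto g_{v(g)}$ is an endomorphism. It preserves $\mathit{Op}$ because $v$ is an evaluation, and it maps every $\mathit{Copy}$ fact to one of the form $\mathit{Copy}(o_1,t,t,t)$. So the core has one null per gate.

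Suppose instead that every evaluation has $v(o)=0$, and let $e$ be an endomorphism. Since $e$ preserves $\mathit{Op}$, it maps the nulls $g_{v(g)}$ of an evaluation to those of another evaluation. Hence $e(o_0)=o_0$. The facts $\mathit{Copy}(o_0,g_0,g_0,g_1)$ then force $e(g_0)=g_0$ and $e(g_1)=g_1$ for all $g$. So $\mathcal N$ is a core, with two nulls per gate.

Satisfiability of NAND circuits is NP-complete, which gives the last claim. ∎
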